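\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\va}{\varepsilon}
\newcommand{\bm}{\mathbf m}
\newcommand{\bj}{\mathbf j}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Generic factorability of $AP$ matrix functions]
{Almost Periodic Matrix Functions with Arbitrarily Many Frequencies:
Generic Factorability and its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47A68; Secondary 42A75, 46J20, 47B35}
\keywords{Almost periodic functions, matrix functions, Wiener--Hopf
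factorization, Hermite rings, homotopy, Toeplitz operators}

\begin{abstract}
It is proved that an invertible almost periodic matrix function on the
real line is a uniform limit of factorable ones if and only if it is
homotopic to a diagonal matrix function. The group of frequencies is
arbitrary. In particular, the symbols of invertible Toeplitz operators
form an open dense subset of the identity component. For rectangular
matrix functions of the Wiener class, in any number of variables, the
homotopy condition is shown to be equivalent to factorability itself.
This answers a question of Rodman and Spitkovsky.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an additive subgroup of $\R^k$, and put
$e_\lambda(x)=e^{i\langle\lambda,x\rangle}$. Finite linear combinations
of the $e_\lambda$, $\lambda\in\Gamma$, will be called {\em
polynomials}. Their uniform closure is the algebra $\A=AP_\Gamma$ of
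almost periodic functions $f\sim\sum f_\lambda e_\lambda$ whose {\em
spectrum} $\sigma(f)=\{\lambda\colon f_\lambda\ne0\}$ lies in $\Gamma$.
The {\em Wiener algebra} $\W=APW_\Gamma$ is defined by the condition
$\|f\|_W=\sum|f_\lambda|<\infty$. We identify $\A$ with $C(X)$, where
$X$ is the compact group dual to the discrete group $\Gamma$. The {\em
rank} of $\Gamma$ is the dimension of its span over $\Q$.

Fix a {\em halfspace} $S\subset\R^k$, that is, a convex cone with
$S\cup(-S)=\R^k$ and $S\cap(-S)=\{0\}$. It defines a linear order on
$\Gamma$. For $k=1$ we take $S=[0,\infty)$. The subalgebras of functions
with spectrum in $\pm S$ are denoted $\A^\pm$ and $\W^\pm$. A (left)
{\em $\W$-factorization} of an $m\times n$ matrix function $G$ is a
representation
\begin{equation}\label{fac}
G=G^+\diag(e_{\lambda_1},\ldots,e_{\lambda_p})\,G^-,\qquad
p=\max\{m,n\},
\end{equation}
in which $G^+$ is right invertible over $\W^+$, $G^-$ is left invertible
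over $\W^-$, and the {\em indices} $\lambda_j$ belong to $\Gamma$. It is
{\em canonical} if all indices are zero. An {\em $\A$-factorization} is
defined in the same way.

Two matrix functions having full rank at each point of $X$ are {\em
homotopic} if they are joined by a uniformly continuous path of such
functions. An invertible $f\in\A$ is homotopic to exactly one
$e_\kappa$, and $\kappa\in\Gamma$ is the {\em mean motion} of $f$.

For $\Gamma=\Z$ every invertible square matrix over $\W$ is factorable,
by the theorem of Gohberg and Krein \cite{GK}. Karlovich and Spitkovsky
found that this fails for $\Gamma=\R$, already for triangular $2\times2$
polynomials; see \cite{BKS}. The known examples formed nowhere dense
sets, which led to the conjecture that factorable matrix functions are
dense among the invertible ones. The history is told by Brudnyi, Rodman
and Spitkovsky in \cite{BRS}. They confirmed the conjecture for subgroups
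of $\Q$ (a case revisited recently in \cite{V}) and disproved it whenever
$\Gamma\supseteq\Z^3$, by exhibiting connected components of the
invertible group which contain no factorable element. Their argument says
nothing about the other components. It leaves open whether, say, the
identity component for $\Gamma=\R$ contains an open set of non-factorable
matrix functions.

Our main result shows that homotopy is the only obstruction.

\begin{thm}\label{main}
Let $\Gamma$ be any subgroup of $\R$, let $G\in GL_n(\A)$, and let
$\kappa$ be the mean motion of $\det G$. The following statements are
equivalent:
\begin{itemize}
\item[(a)] $G$ is a uniform limit of $\A$-factorable matrix functions;
\item[(b)] $G$ is homotopic to a diagonal matrix function;
\item[(c)] for every $\mu\in\Gamma$ with $n\mu\ge\kappa$, $G$ is a
uniform limit of $\W$-factorable matrix functions whose indices do not
exceed $\mu$.
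\end{itemize}
In particular, the matrix functions with a canonical $\W$-factorization
are dense in the identity component of $GL_n(\A)$.
\end{thm}

The approximation is in the uniform norm. Our method does not give
approximation in the Wiener norm.

The second result concerns rectangular matrix functions. Rodman and
Spitkovsky \cite[Section 4]{RS} asked whether one-sided invertibility
suffices for a factorization \eqref{fac} when $m\ne n$. Here no
approximation is needed, and $k$ and $S$ are arbitrary.

\begin{thm}\label{rect}
Let $\Gamma\ne\{0\}$ be a subgroup of $\R^k$ and let $m\ne n$. A matrix
function $G\in\W^{m\times n}$ is $\W$-factorable if and only if it is
one-sided invertible and homotopic to a constant. All one-sided
invertible elements of $\W^{m\times n}$ are $\W$-factorable if and only
if the rank of $\Gamma$ is at most $2|m-n|$.
\end{thm}

The proof of Theorem \ref{main} goes as follows. We reduce $G$ to a
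triangular polynomial and compare it with its periodic approximations.
Either their factors form a normal family, and then $G$ is factorable, or
a small perturbation of one of them has a partial index which exceeds the
average by at least one. By Dirichlet's theorem, an approximation of
period $P$ stays close to $G$ for about $P^{1/(2d)}$ periods, $d$ being
the number of basic frequencies. One unit is gained in each period, while
cutting out this piece and pasting it back almost periodically costs only
$O(\log^2P)$ units. The net gain, together with the Hermite property
proved in \cite{RS}, allows us to split off a scalar block and use
induction.

Several ideas come from other subjects. Theorem \ref{main} is analogous
to the $C^0$-denseness of hyperbolic and dominated cocycles in the
absence of topological obstructions \cite{ABD,Bo}. The use of complex
phases and rational approximations recalls \cite{AJS}, and the
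alternative between normality and bifurcation recalls \cite{MSS}. Our
cut-off functions are built from Newman's products \cite{N}, and the
superposition of functions with disjoint sets of poles is in the spirit
of \cite{Se}. The theorems of these papers are not used.

Section \ref{aux} contains auxiliary results, and Theorem \ref{main} is
proved in Section \ref{pf}. Theorem \ref{rect} is proved in Section
\ref{secrect}. Section \ref{toep} gives the application to Toeplitz
operators and shows that Theorem \ref{main} does not extend to all
frequency groups in two variables.

We write $|\cdot|$ for the Euclidean norm, $\C_\pm$ for the open upper
and lower half-planes, and $(q,p)$ for the column with first entry $q$
and remaining entries $p$. A column is {\em unimodular} over an algebra
if it is left invertible over it.

\section{Auxiliary results}\label{aux}

\subsection{Known facts}

(A) The algebras $\A^\pm$, $\W^\pm$ are Hermite rings, and their maximal
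ideal spaces are contractible \cite[Theorems 1.2 and 3.1]{RS}. Thus a
left invertible matrix over one of them can be completed to an invertible
one. Such a matrix is also homotopic to a constant as a function on $X$,
since $X$ lies in the maximal ideal space.

(B) An invertible $f\in\W$ equals $e_\kappa\exp h$ with $h\in\W$, and so
is $\W$-factorable. A square matrix $A$ with $\|A-I\|_W<1$ has a
canonical $\W$-factorization. See \cite{BKS,CG}.

(C) If $\Gamma\subseteq\R$, the multiplicative functionals of $\A^+$ and
of $\W^+$ are given by $e_\lambda\mapsto e_\lambda(\theta)e^{-\lambda
y}$, where $\theta\in X$ and $0\le y\le\infty$ \cite{AS}.

(D) A path $\Phi_t$ of left invertible matrices over a commutative unital
Banach algebra has the form $U_t\Phi_0$, with $U_t$ a path of invertible
matrices and $U_0=I$. Indeed, if $L\Phi_s=I$, then
$\Phi_t=(I+(\Phi_t-\Phi_s)L)\Phi_s$, and the first factor is invertible
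for $t$ near $s$.

(E) For invertible $f\in\A$, the matrix $\diag(f,f^{-1})$ is homotopic to
$I$. So an invertible diagonal matrix is homotopic to
$\diag(e_\kappa,1,\ldots,1)$.

\subsection{Approximation by left invertible matrix functions}

In this subsection $k$ and $S$ are arbitrary, and $\Gamma\ne\{0\}$.

\begin{lem}\label{runge}
Let $m<n$, and let $\Phi\in\W^{n\times m}$ have full rank on $X$ and be
homotopic to a constant. For every $\va>0$ there are arbitrarily large
$\mu\in\Gamma$ and polynomials $\Xi$, left invertible over $\W^+$, such
that $\|e_{-\mu}\Xi-\Phi\|_W<\va$.
\end{lem}

\begin{proof}
Call two $n\times m$ matrices $A,B$ {\em linked} if $aA+bB$ has rank $m$
for all $(a,b)\in\C^2\setminus\{0\}$. This is an open condition. Matrix
functions are linked if their values are linked at each point of $X$. Let
$J_0$ consist of the columns $1,\ldots,m$ of $I_n$, and $J_1$ of the
columns $2,\ldots,m+1$. These two matrices are linked.

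We may assume that $\Phi$ is a polynomial. By (D), $\Phi=U_1J_0$ for a
path $U_t$ in $GL_n(\A)$ with $U_0=I$. For a fine partition
$0=t_0<t_1<\cdots$ of $[0,1]$, consecutive terms of the sequence
\[
J_0,\ U_{t_0}J_1,\ U_{t_1}J_0,\ U_{t_1}J_1,\ \ldots,\ U_1J_0=\Phi
\]
are linked. This remains true when the intermediate terms are replaced by
nearby polynomials. Moving along the sequence, we see that it suffices to
prove the following claim.

{\em Let $\Xi$ and $\Phi'$ be linked polynomials, with $\Xi$ left
invertible over $\W^+$. Let $\gamma>0$ be an element of $\Gamma$ such
that both spectra lie between $-\gamma$ and $\gamma$, and let $\delta>0$.
Then $\Xi'=e_{N\gamma}\Phi'+\delta\Xi$ is left invertible over $\W^+$ for
all large $N$.}

We must show that $\phi(\Xi')$ has rank $m$ for every multiplicative
functional $\phi$ of $\W^+$. Put $r=|\phi(e_\gamma)|\le1$, and suppose
first that $r>0$. Then $r^j\le|\phi(e_\alpha)|\le1$ for $0\le\alpha\le
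j\gamma$. Hence $\alpha\mapsto\phi(e_\alpha)$ extends to a homomorphism
into $\C\setminus\{0\}$ of the subgroup of those $\alpha$ which lie
between two multiples of $\gamma$. Its phase extends to a character
$\theta\in X$. Evaluating $\Xi$ and $\Phi'$ on this homomorphism, we get
\[
\phi(\Xi')=\phi(e_\gamma)^N(\Phi'(\theta)+E_1)+\delta(\Xi(\theta)+E_2),
\]
where $E_1,E_2$ do not depend on $N$ and tend to zero as $r\to1$,
uniformly in $\phi$. So there is $r_0<1$, independent of $N$, such that
$\phi(\Xi')$ has rank $m$ whenever $r\ge r_0$. If $r<r_0$, then
$\|\phi(e_{N\gamma}\Phi')\|\le r_0^{N-1}\|\Phi'\|_W$, while the matrices
$\phi(\Xi)$ have uniformly bounded left inverses. This proves the claim.
\end{proof}

\subsection{Cross-sections}\label{cs}

Now let $\Gamma=\{\bm\cdot\omega\colon\bm\in\Z^d\}\subset\R$, where
$d\ge2$ and the entries of $\omega\in\R^d$ are rationally independent.
Then $\Gamma$ is dense in $\R$, $X=\R^d/2\pi\Z^d$, and
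$e_{\bm\cdot\omega}(\theta)=e^{i\bm\cdot\theta}$. Haar measures are
normalized. For complex $z$, the symbol $f(\theta+z\omega)$ stands for
the analytic continuation in $z$ from the real axis. A function $f\in
C(X)$ with a bounded analytic continuation to $\C_+$ for every $\theta$
belongs to $\A^+$. Its values at the functionals in (C) are
$f(\theta+iy\omega)$, $0\le y\le\infty$.

A compact set $\Sigma\subset X$ is a {\em cross-section of frequency
$\nu$} if the sets
\[
\Lambda_\Sigma(\theta)=\{t\in\R\colon\theta+t\omega\in\Sigma\}
\]
are two-sided sequences of density $\nu/2\pi$, whose gaps lie between two
positive constants and whose terms can be labelled, locally in $\theta$,
as continuous functions of $\theta$. Let $c$ be continuous on $\Sigma$,
and let $f$ be continuous on $\R$ with $f(x)=O(x^{-2})$. One of them may
be vector valued. The formula
\[
(c*_\Sigma f)(\theta+x\omega)=\sum_{t\in\Lambda_\Sigma(\theta)}
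c(\theta+t\omega)f(x-t)
\]
defines a continuous function on $X$.

\begin{lem}\label{den}
Let $\Sigma$ be a cross-section of frequency $\nu$, and let $a\in\C_+$.
There is $b_{\Sigma,a}\in\A^+$, invertible in $\A$ and of mean motion
$\nu$, such that $b_{\Sigma,a}(\theta+z\omega)$ has simple zeros at the
points of $a+\Lambda_\Sigma(\theta)$, has no other zeros in $\C_+$, and
tends to $1$ as $\operatorname{Im}z\to\infty$.

If $f$ is meromorphic in $\C_+$, continuous up to $\R$, is $O(z^{-2})$ at
infinity, and has poles $a_1,\ldots,a_J$ (repeated according to order),
then $b_{\Sigma,a_1}\cdots b_{\Sigma,a_J}\,(c*_\Sigma f)$ has entries in
$\A^+$.
\end{lem}

\begin{proof}
Put
\[
\beta_a(z)=\frac{z-a}{z+i}\exp\frac{a+i}{z+i},\qquad
b_{\Sigma,a}(\theta+z\omega)=\prod_{t\in\Lambda_\Sigma(\theta)}
\beta_a(z-t).
\]
In the closed upper half-plane $\beta_a(z)=1+O(|z+i|^{-2})$. So the
product converges, is bounded, is continuous in $\theta$, and has the
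stated zeros and limit. On $\R$ the derivative of $\arg\beta_a$ is
$O(|x|^{-3})$ and has integral $2\pi$. The increment of $\arg
b_{\Sigma,a}$ over an interval is therefore $2\pi$ times the number of
points of $\Lambda_\Sigma(\theta)$ in it, up to $O(1)$. Finally,
$\beta_{a_1}\cdots\beta_{a_J}f$ is analytic and $O(|z+i|^{-2})$ in
$\C_+$, which gives the last assertion.
\end{proof}

The next lemma says that a function which is small off a set of small
measure can be approximated using few poles. Put
$\Pi_y(z)=y/(\pi(z^2+y^2))$.

\begin{lem}\label{thin}
Let $0<\va<1$, $L\ge1$, $\beta>0$. Let $\varphi$ be a continuous vector
function on $X$ such that $|\varphi|\le A$,
$|\varphi(\theta+x\omega)-\varphi(\theta)|\le L|x|$, and the set
$\{|\varphi|\ge\va/2\}$ has measure at most $\beta$. Then there are
$y>0$, a cross-section $\Sigma'$ of frequency at most $C(A,\va)L^2\beta$,
and a continuous vector function $c$ on $\Sigma'$ with
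$|\varphi-c*_{\Sigma'}\Pi_y|\le3\va$. The number $y$ can be chosen
outside any given finite set.
\end{lem}

\begin{proof}
The function $\varphi_1=\varphi\max\{0,1-\va/|\varphi|\}$ is within $\va$
of $\varphi$ and has the same bounds $A$ and $L$. Its convolution with
$\Pi_y$ along the lines $\theta+x\omega$ differs from it by at most
$(L+2A)\sqrt y$, as one sees by splitting the integral at $|x|=\sqrt y$.
Choose $y\in[y_0/2,y_0]$, where $y_0=\va^2/(L+2A)^2$, and put
$\Delta=\va y/(2A+2)$. Note that $L\Delta\le\va/2$.

Since $\Gamma$ is dense, there is a polynomial $\varrho>0$ which exceeds
$2\pi/\Delta$ on $\{|\varphi|\ge\va/2\}$ and whose mean $\nu'$ belongs to
$\Gamma$ and is at most $8\beta/\Delta$. Write
$\varrho=\nu'+\omega\cdot\nabla\alpha$ with a real polynomial $\alpha$.
Then $\Sigma'=\{e_{\nu'}e^{i\alpha}=1\}$ is a cross-section of frequency
$\nu'$. For consecutive points $t<t'$ of $\Lambda_{\Sigma'}(\theta)$ we
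have $\int_t^{t'}\varrho(\theta+x\omega)\,dx=2\pi$. Put
\[
c(\theta+t\omega)=\int_t^{t'}\varphi_1(\theta+x\omega)\,dx .
\]
If the integrand is nonzero at some point of $[t,t']$, then
$|\varphi|\ge\va/2$ within distance $\Delta$ of that point, whence
$t'-t<\Delta$. Consequently $c*_{\Sigma'}\Pi_y$ differs from the
convolution above by at most $A\Delta\int|\Pi_y'|=2A\Delta/(\pi
y)\le\va$.
\end{proof}

\section{Proof of the main result}\label{pf}

Here $\Gamma\subseteq\R$, and we may assume $\Gamma\ne\{0\}$. Let $\F_n$
be the closure in $GL_n(\A)$ of the set of $\W$-factorable matrix
functions. It is invariant under the transformations
\begin{equation}\label{equiv}
G\mapsto e_\mu\Theta_+G\Theta_-,\qquad \mu\in\Gamma,\quad
\Theta_\pm\in GL_n(\W^\pm).
\end{equation}

\subsection{Reduction to a triangular polynomial}

The implication (c)$\Rightarrow$(a) is clear, and (a)$\Rightarrow$(b)
follows from (A), because the components of $GL_n(\A)$ are open.

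\begin{lem}\label{bal}
Every $G\in\F_n$ has property {\rm(c)}.
\end{lem}

\begin{proof}
The mean motion of the determinant is locally constant, so we may assume
that $G=\diag(e_{\lambda_1},\ldots,e_{\lambda_n})$ with
$\sum\lambda_j\le n\mu$. If some index $a$ exceeds $\mu$, then another
index $b$ is less than $\mu$. For $\delta\ne0$,
\[
\begin{bmatrix}1&-\delta^{-1}e_{a-\mu}\\0&1\end{bmatrix}
\begin{bmatrix}e_a&0\\ \delta e_\mu&e_b\end{bmatrix}
\begin{bmatrix}1&-\delta^{-1}e_{b-\mu}\\0&1\end{bmatrix}=
\begin{bmatrix}0&-\delta^{-1}e_{a+b-\mu}\\ \delta e_\mu&0\end{bmatrix}.
\]
So an arbitrarily small perturbation replaces $a,b$ by $\mu,a+b-\mu$. The
number of indices equal to $\mu$ increases, and the process stops after
at most $n$ steps.
\end{proof}

It remains to show that (b) implies $G\in\F_n$. We use induction on $n$,
for all groups $\Gamma$ at once. The case $n=1$ follows from (B). Let
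$n\ge2$.

\begin{lem}\label{normal}
It suffices to prove that $\F_n$ contains all matrix functions
\begin{equation}\label{tri}
G=\begin{bmatrix}e_\lambda&0\\ g&I_{n-1}\end{bmatrix},\qquad\lambda>0,
\end{equation}
where $g$ is a polynomial column with $\sigma(g)\subset(0,\lambda)$.
\end{lem}

\begin{proof}
Let $G$ satisfy (b). We may assume that its entries are in $\W$. By (E),
the matrix of its last $n-1$ columns is homotopic to a constant. By Lemma
\ref{runge}, after an arbitrarily small perturbation this matrix equals
$e_{-\mu}\Xi$, where $\Xi$ is left invertible over $\W^+$ and
$\lambda:=\kappa+n\mu>0$. Using (A), choose $\Theta\in GL_n(\W^+)$ with
last columns $\Xi$. Then
\[
e_\mu\Theta^{-1}G=\begin{bmatrix}u&0\\ g&I\end{bmatrix},
\]
with $u$ invertible of mean motion $\lambda$. By (B), a transformation
\eqref{equiv} turns $u$ into $e_\lambda$. Approximate $g$ by a
polynomial. Its terms with frequencies $\ge\lambda$ are removed by row
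operations over $\W^+$, and those with frequencies $\le0$ by column
operations over $\W^-$.
\end{proof}

From now on $G$ is a fixed matrix function \eqref{tri}. We replace
$\Gamma$ by the group generated by $\lambda$ and $\sigma(g)$. If $G$ is
$\W$-factorable there is nothing to prove, so {\em we assume that it is
not}. Then $\Gamma$ is not cyclic \cite{GK}, and we are in the setting of
Subsection \ref{cs}. Write $\lambda=\ell\cdot\omega$ with $\ell\in\Z^d$.

Our aim is to solve the equation $e_\lambda F_+-F_-=g$ approximately, by
functions $F_\pm$ meromorphic in $\C_\pm$, whose poles have total density
less than $(1-1/n)\lambda/2\pi$. The letter $C$ will denote constants
depending only on $G$, and $C_\va$ constants depending on $G$ and $\va$.
The number $\va>0$ is always small in terms of $G$, and $P$ is large in
terms of $G$ and $\va$. We put
\[
K=\lfloor P^{1/(2d)}\rfloor,\qquad T=KP .
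\]

\subsection{Periodic approximations}

\begin{prop}\label{per}
For every small $\va>0$ there are arbitrarily large $P$, for each of
which there exist $\theta_0\in X$ and $\C^{n-1}$-valued rational
functions $F_\pm$ of $\zeta=e^{2\pi ix/P}$ with the following properties.
\begin{itemize}
\item[(i)] $F_\pm=h_\pm/B_\pm$, where $h_\pm$ is bounded and analytic for
$x\in\C_\pm$, $B_\pm$ is a finite Blaschke product in $\zeta^{\pm1}$, and
\[
\deg B_++\deg B_-\le\Big(1-\frac1n\Big)\frac{\lambda P}{2\pi}-\frac12 .
\]
\item[(ii)] $|F_\pm|\le C_\va P$ on $\R$.
\item[(iii)] For real $x$ with $|x|\le3T$,
\[
|e_\lambda(\theta_0+x\omega)F_+(x)-F_-(x)-g(\theta_0+x\omega)|\le
C\va(1+|F_+(x)|).
\]
\end{itemize}
\end{prop}

\begin{proof}
By Dirichlet's theorem there is a sequence of integers $P\to\infty$ and
vectors $\bj\in n\Z^d$ such that $\omega'=2\pi\bj/P$ satisfies
\begin{equation}\label{dir}
P|\omega-\omega'|\le CP^{-1/d}.
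\end{equation}
Put $N=\ell\cdot\bj$ and $D=N-N/n$. These are integers, and $N=\lambda
P/2\pi+o(1)$. For $\theta\in\C^d$ define
$G_\theta(\zeta)=G(\theta+x\omega')$. For large $P$ this is a polynomial
in $\zeta$ of degree $N$:
\[
G_\theta(\zeta)=\begin{bmatrix}e^{i\ell\cdot\theta}\zeta^N&0\\
g_\theta(\zeta)&I\end{bmatrix}.
\]
The determinant of $\zeta^{-N/n}G_\theta$ does not depend on $\zeta$.

Below, $\int_\T$ is the mean over the unit circle. Call $P$ {\em tame}
if, for all $\theta$ in the tube
$\Omega=\{|\operatorname{Im}\theta|<\va\}$, there is a canonical
factorization $\zeta^{-N/n}G_\theta=\Psi_\theta\Psi_\theta^-$ on $\T$,
normalized by $\Psi_\theta(0)=I$, such that
\begin{equation}\label{tame}
\int_\T\log|\Psi_\theta v|\le\log(1/\va)\qquad
\text{for all unit vectors }v\in\C^n .
\end{equation}

{\em Step 1: only finitely many $P$ are tame.} Let $P$ be tame, and put
$\Psi(\theta)=\Psi_\theta(1)$. The normalized canonical factor is unique.
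It is found by inverting a Toeplitz operator which depends
holomorphically on $\theta$ (see \cite{CG}). Hence $\Psi$ is holomorphic
and $2\pi\Z^d$-periodic in $\Omega$, and
$\Psi(\theta+x\omega')=\Psi_\theta(\zeta)$. Taking determinants in the
factorization gives $\det\Psi=1$. So $\log\|\Psi\|$ is a {\em
nonnegative} plurisubharmonic function.

For any matrix $A$, the mean of $\log|Av|$ over the unit sphere is at
least $\log\|A\|-C$. Averaging \eqref{tame} over $v$ and over
$\operatorname{Re}\theta$, we obtain
\[
\int_X\log\|\Psi(\theta+i\eta)\|\,d\theta\le\log(1/\va)+C,\qquad
\eta\in\R^d,\ |\eta|<\va .
\]
The submean inequality now gives $\|\Psi\|\le C_\va$ for
$|\operatorname{Im}\theta|\le\va/2$, uniformly in $P$. Moreover, the
$\bm$-th Fourier coefficient of $\Psi$ vanishes if $\bm\cdot\omega'<0$,
and that of $\Psi^{-1}G$ vanishes if
$\bm\cdot\omega'>\ell\cdot\omega'/n$. This is seen by integrating first
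over the closed orbits $\theta+x\omega'$.

If infinitely many $P$ were tame, Montel's theorem would give a limit
$\Psi_*$, analytic near $X$ and therefore with entries in $\W$, such that
\[
\det\Psi_*=1,\qquad\sigma(\Psi_*)\subset[0,\infty),\qquad
\sigma(M)\subset(-\infty,\lambda/n],\quad\text{where }M=\Psi_*^{-1}G.
\]
Since $\det M=e_\lambda$, the number $\lambda/n$ must belong to
$\sigma(M)\subset\Gamma$. Then
$G=\Psi_*\,e_{\lambda/n}\,(e_{-\lambda/n}M)$ is a $\W$-factorization,
contrary to our assumption.

{\em Step 2: a solution which nearly vanishes at the origin.} Let $P$ be
large and not tame. We claim that for some $\theta\in\Omega$ there is a
column $s$, analytic in the unit disc and without zeros on $\T$, such
that
\begin{equation}\label{sol}
s=\zeta^{-N/n}G_\theta s_-,\qquad |s(0)|\le\va\exp\int_\T\log|s|,
\end{equation}
where $s_-$ contains no positive powers of $\zeta$. If \eqref{tame}
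fails, take $s=\Psi_\theta v$. If there is no canonical factorization,
write $\zeta^{-N/n}G_\theta=A^+\diag(\zeta^{k_1},\ldots,\zeta^{k_n})A^-$.
The indices have sum zero, so some $k_j$ is positive. Take for $s$ the
$j$-th column of $\zeta^{k_j}A^+$.

By \eqref{sol}, $s=(q,p)$ is a polynomial in $\zeta$ of degree at most
$D$. Write $s_-=(q_-,p_-)$. Then $q=e^{i\ell\cdot\theta}\zeta^Dq_-$, and
the polynomial
\begin{equation}\label{w}
w:=e^{i\ell\cdot\theta}\zeta^Np-g_\theta q=
e^{i\ell\cdot\theta}\zeta^Dp_-
\end{equation}
also has degree at most $D$.

{\em Step 3: removal of one pole.} By the Fej\'er--Riesz theorem there is
a scalar polynomial $O$ of degree at most $D$, without zeros in the
closed disc, with $|O|=|s|$ on $\T$. We have
$|O(0)|=\exp\int_\T\log|s|$. Hence
\[
s_1=(q_1,p_1)=s-s(0)\,O/O(0)
\]
vanishes at $0$ and satisfies $|s_1-s|\le\va|s|$ on $\T$. Let $O_1$ be
the Fej\'er--Riesz polynomial of $s_1/\zeta$. Its degree is at most
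$D-1$.

The rational function $q_1/(\zeta O_1)$ has degree less than $D$ and
modulus at most $1$ on $\T$. Its real and imaginary parts, unless
constant, take each value at most $2D$ times on $\T$. So it maps $\T$
onto a curve of length at most $8D$. For $\delta=\va^2/(40D)$, the
$\delta$-neighborhood of this curve has area at most
$(8D/\delta+1)4\pi\delta^2<\pi\va^2$. Choose $a$ outside this
neighborhood with $|a|<\va$, and put
\[
q_2=q_1-a\zeta O_1,\qquad F_+=p_1/q_2,\qquad F_-=w/q_2 .
\]
On $\T$ we have $|q_2|\ge\delta|s_1|$, so $|F_+|\le1/\delta\le C_\va P$.
Also $|(q_2,p_1)-s|\le3\va|s|$. Dividing \eqref{w} by $q_2$, we get
\[
|e^{i\ell\cdot\theta}\zeta^NF_+-F_--g_\theta|\le C\va(1+|F_+|)
\quad\text{on }\T .
\]
This gives (ii). It also gives (iii) with
$\theta_0=\operatorname{Re}\theta$, because \eqref{dir} implies
$|\theta+x\omega'-\theta_0-x\omega|\le2\va$ for $|x|\le3T$.

Finally, $q_2/\zeta$ is a polynomial of degree at most $D-1$. Let $j$ be
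the number of its zeros in the disc. Then $F_+=(p_1/\zeta)/(q_2/\zeta)$
has a denominator with $j$ zeros in the disc, and
$F_-=(\zeta^{-D}w)/(\zeta^{-D}q_2)$ has a denominator with $D-1-j$ zeros
in $1<|\zeta|\le\infty$. The numerators are analytic in the respective
domains. So we can take $\deg B_++\deg B_-=D-1$, which proves (i).
\end{proof}

\subsection{Cutting out a finite piece}

\begin{prop}\label{cut}
For $\va$ and $P$ as in Proposition \ref{per} there are $\theta_1\in X$,
a smooth function $\chi\colon\R\to[0,1]$, and $\C^{n-1}$-valued functions
$f_\pm$, meromorphic in $\C_\pm$, continuous up to $\R$, and $O(z^{-2})$
at infinity, with the following properties.
\begin{itemize}
\item[(i)] The poles of $f_\pm$ are simple and have distinct imaginary
parts. Their numbers $J_\pm$ satisfy
\[
J_++J_-\le\Big(1-\frac1n\Big)\frac{\lambda T}{2\pi}-\frac K2+
C_\va\log^2P .
\]
\item[(ii)] On $\R$ we have $|f_\pm|\le C_\va P$ and
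$|\chi'|\le C_\va\log P\cdot\min\{1,T^2(2x-T)^{-2}\}$. On $[1,T-1]$ we
have $\chi\ge1-T^{-3}$. Outside $[-1,T+1]$ we have
$\chi+|f_+|+|f_-|\le C_\va(2x-T)^{-2}$.
\item[(iii)] For $|\theta-\theta_1|<\va$ and $-1\le x\le T+1$,
\[
|e_\lambda(\theta+x\omega)f_+(x)-f_-(x)-\chi(x)g(\theta+x\omega)|\le
C\va(1+|f_+(x)|).
\]
\end{itemize}
\end{prop}

\begin{proof}
Put $\rho=\min\{1,\va/(2\lambda)\}$. The variations of $\arg B_+$ and
$\arg B_-$ over a period add up to at most $\lambda P$. By averaging,
there is $x_0\in[0,P]$ such that both variations over
$[x_0-\rho,x_0+\rho]$ are at most $\va$. We move the origin to $x_0$ and
put $\theta_1=\theta_0+x_0\omega$. By periodicity, for $B=B_\pm$,
\begin{equation}\label{wall}
B(T)=B(0),\qquad|B(x)-B(0)|\le\va\quad\text{if }|x|\le\rho\text{ or }
|x-T|\le\rho .
\end{equation}

{\em The cut-off.} Let $r$ be the least integer with $2^r\ge2T/\rho$, so
that $r\le C_\va\log P$. Put
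\[
R(x)=\prod_{j=-r}^r\frac{x-2^j(T-x)}{x+2^j(T-x)},\qquad
\chi=\frac1{1+R^{2r}} .
\]
With $y=|x/(T-x)|$, the modulus of the $j$-th factor is
$|y-2^j|/(y+2^j)$ for $0<x<T$, and the reciprocal of this number for
$x\notin[0,T]$. If $x$ is at distance at least $\rho$ from $0$ and $T$,
then $2^{-r}\le y\le2^r$, so one of these numbers is at most $1/3$. The
factor with $j=0$ equals $(2x-T)/T$. Since $9^{-r}\le(2T)^{-3}$, it
follows that
\begin{equation}\label{chi}
1-\chi\le T^{-3}\ \text{ on }[\rho,T-\rho],\qquad
\chi\le\frac{2}{T(2x-T)^2}\ \text{ outside }(-\rho,T+\rho).
\end{equation}
The $j$-th factor on $[0,T]$, and its reciprocal elsewhere, has
derivative of modulus
\[
\frac{2^{j+1}T}{(|x|+2^j|T-x|)^2}\le\frac{2^{|j|+1}}T .
\]
Hence $|R'|\le32/\rho$ on $[0,T]$ and $|(1/R)'|\le32/\rho$ elsewhere. Now
$|\chi'|\le2r|R'|$ on $[0,T]$, and $|\chi'|\le2r|R|^{-2}|(1/R)'|$
elsewhere. This gives the bound for $\chi'$ in (ii).

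{\em The functions $f_\pm$.} Omitting the subscripts $\pm$, put
\[
E=\chi B+(1-\chi)B(0),\qquad f=\chi h/E=\chi F\cdot B/E .
\]
By \eqref{wall} and \eqref{chi},
\[
|E-B|\le\va\ \text{ on }[-\rho,T+\rho],\qquad
|E-B(0)|\le\va\ \text{ outside }(\rho,T-\rho).
\]
Also $E(0)=E(T)=B(0)$, and $E(z)\to B(0)$ as $z\to\infty$ in the closed
half-plane. Thus $|E|\ge1-\va$ on $\R$, and the increment of $\arg E$
over $\R$ equals that of $\arg B$ over $[0,T]$, namely $\pm2\pi K\deg B$.

Write $\chi=Q_0/Q$, where $Q$ is a polynomial of degree $2r(2r+1)$
without real zeros. Then $f=Q_0h/(QE)$, and $QE$ is analytic in the
half-plane. By the argument principle, the number of its zeros there is
$K\deg B$ plus the number of zeros of $Q$ there. Adding over the two
half-planes gives the bound in (i), the poles being counted with their
orders.

The remaining estimates in (ii) follow from $|f|\le2\chi|F|\le C_\va
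P\chi$ and \eqref{chi}. On $[-\rho,T+\rho]$ we have $|f-\chi
F|\le2\va\chi|F|$, and elsewhere $|f|+\chi|F|\le\va$. On $[-1,T+1]$,
Proposition \ref{per}(iii) implies $|F_-|\le C(1+|F_+|)$. Multiplying the
inequality in Proposition \ref{per}(iii) by $\chi$, we obtain (iii) for
$\theta=\theta_1$, and hence for $|\theta-\theta_1|<\va$.

Finally, $(z\pm i)^2f_\pm$ is the sum of its principal parts and a
bounded analytic function. A small change of the common denominator of
the principal parts makes the poles simple, with distinct imaginary
parts, without increasing their number. It changes $f_\pm$ on $\R$ by an
arbitrarily small multiple of $(1+x^2)^{-1}$ at most, so (ii) and (iii)
persist.
\end{proof}

\subsection{An almost periodic approximate solution}

\begin{prop}\label{ap}
For every small $\va>0$ there are polynomial columns
$\psi_\pm=(b_\pm,p_\pm)$, unimodular over $\W^\pm$, with the following
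properties.
\begin{itemize}
\item[(i)] The $b_\pm$ are invertible in $\W$, and $u=e_\lambda b_-/b_+$
has mean motion $\mu>\lambda/n$.
\item[(ii)] $|G\psi_--u\psi_+|\le C\va|\psi_-|$ on $X$.
\item[(iii)] $\psi_\pm$ is joined to a column of the form
$(*,*,0,\ldots,0)$ by a path of unimodular columns over $\A^\pm$ whose
first entries are invertible in $\A$.
\end{itemize}
\end{prop}

\begin{proof}
{\em Step 1: a cross-section which lies mostly near $\theta_1$.} Choose
$L_0=L_0(\va)$ so that every segment $\{\theta+x\omega\colon0\le x\le
L_0\}$ meets every open ball of radius $\va$ in $X$. Take a large $P$ and
the objects of Proposition \ref{cut}. Let $U$ be the open ball of radius
$\va$ about $\theta_1$. Choose $\gamma\in\Gamma$ with
\[
T+L_0+3\le2\pi/\gamma\le T+L_0+4,
\]
and let $Y$ be the compact group $\{e_\gamma=1\}$. It is a cross-section
with all gaps equal to $2\pi/\gamma$.

Finitely many open subsets of $Y$ cover $Y$ and are each mapped into $U$
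by a translation $x\omega$, $0\le x\le L_0$. Inside them choose disjoint
compact sets whose union $Y_0$ has measure at least $1-1/T$ in $Y$. By
Tietze's theorem there is a continuous $\xi\colon Y\to[0,L_0]$ with
$\theta+\xi(\theta)\omega\in U$ for all $\theta\in Y_0$. Then
\[
\Sigma=\{\theta+\xi(\theta)\omega\colon\theta\in Y\}
\]
is a cross-section of frequency $\gamma$ with gaps at least $T+3$. Let
$\Sigma_0\subset U$ be the image of $Y_0$. Choose a continuous
$\tau\colon\Sigma\to[P^{-2},1]$ equal to $1$ on $\Sigma_0$ and to
$P^{-2}$ outside $U$. Put
\[
H_\pm=\tau*_\Sigma f_\pm,\qquad\eta=\tau*_\Sigma\chi .
\]

The windows $[t-1,t+T+1]$, $t\in\Lambda_\Sigma(\theta)$, are disjoint. By
Proposition \ref{cut}(ii), in the series for $H_\pm$ and $\eta$ at
$\theta+x\omega$ the terms whose windows do not contain $x$ add up to
$O(C_\va T^{-2})$. At most one term remains. If $\theta+t\omega\notin U$
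for this term, it is $O(C_\va/P)$. Otherwise Proposition \ref{cut}(iii),
multiplied by $\tau\le1$, applies to it. Therefore
\begin{equation}\label{H}
|e_\lambda H_+-H_--\eta g|\le C\va(1+|H_+|)\quad\text{on }X.
\end{equation}

{\em Step 2: filling the gaps.} The function
$\varphi=(1-\eta)e_{-\lambda}g$ is bounded by $C$, and its Lipschitz
constant along the lines is at most $C_\va\log P$. We have
$|\varphi|<\va/2$ at all points $\theta+x\omega$ with $\theta\in\Sigma_0$
and $1\le x\le T-1$. These points fill a set of measure at least
$(1-1/T)(T-2)\gamma/2\pi\ge1-C_\va/T$. Lemma \ref{thin} gives a
cross-section $\Sigma'$ of frequency
\[
\nu'\le C_\va T^{-1}\log^2P,
\]
a function $c$ on $\Sigma'$, and a number $y>0$ different from the
imaginary parts of the poles of $f_+$. Let $v=(1,0,\ldots,0)\in\C^{n-1}$,
and put
\[
\widehat H_+=H_++c*_{\Sigma'}\Pi_y+\delta v*_{\Sigma'}(z-iy)^{-2},
\qquad\widehat H_-=H_- ,
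\]
with $\delta>0$ so small that the last summand of $\widehat H_+$ is at
most $\va$ on $X$. By \eqref{H}, $|e_\lambda\widehat H_+-\widehat
H_--g|\le C\va(1+|\widehat H_+|)$. As $\va$ is small, this implies
\begin{equation}\label{Hhat}
|e_\lambda\widehat H_+-\widehat H_--g|\le C\va(1+|\widehat H_-|)
\quad\text{on }X.
\end{equation}

{\em Step 3: clearing denominators.} Let $z_1,\ldots,z_{J_+}$ be the
poles of $f_+$. The function $\widehat H_+(\theta+z\omega)$ is
meromorphic in $\C_+$ and tends to $0$ as $\operatorname{Im}z\to\infty$.
It has poles of order exactly one at the points of
$z_j+\Lambda_\Sigma(\theta)$, since $\tau>0$. It has poles of order
exactly two at the points of $iy+\Lambda_{\Sigma'}(\theta)$, since
$\delta>0$. These sets lie on different horizontal lines, and there are
no other poles. With the notation of Lemma \ref{den}, put
\[
b_+=b_{\Sigma',iy}^2\prod_{j=1}^{J_+}b_{\Sigma,z_j},\qquad
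\psi_+=(b_+,\,b_+\widehat H_+).
\]
The entries of $\psi_+$ are in $\A^+$. The zeros of $b_+$ match the poles
of $\widehat H_+$ with their orders, so
$\psi_+(\theta+z\omega)\ne0$ in the closed half-plane. Its limit as
$\operatorname{Im}z\to\infty$ is $(1,0)$. By (C), $\psi_+$ is unimodular
over $\A^+$. Define $b_-$ and $\psi_-=(b_-,b_-\widehat H_-)$ in the same
way in the lower half-plane, using the poles of $f_-$.

The mean motions of $b_+$ and $b_-$ are $\gamma J_++2\nu'$ and $-\gamma
J_-$. Since $\gamma T\le2\pi$ and $1/T\le\gamma$, Proposition
\ref{cut}(i) shows that $u=e_\lambda b_-/b_+$ has mean motion
\[
\mu=\lambda-\gamma(J_++J_-)-2\nu'\ \ge\ \frac\lambda n+
\gamma\Big(\frac K2-C_\va\log^2P\Big).
\]
This exceeds $\lambda/n$ for large $P$, because $K=\lfloor
P^{1/(2d)}\rfloor$. Further,
\[
G\psi_--u\psi_+=b_-\,(0,\ g+\widehat H_--e_\lambda\widehat H_+),
\]
so (ii) follows from \eqref{Hhat}.

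To prove (iii), write
\[
f_+(z)=(z+i)^{-2}\Big(h(z)+\sum_j\frac{v_j}{z-z_j}\Big),
\]
with $h$ bounded and analytic and $v_j\in\C^{n-1}\setminus\{0\}$. Shrink
$h$ and $c$ to zero, and move each $v_j$ to $v$ within the connected set
$\C^{n-1}\setminus\{0\}$. The poles of $\widehat H_+$ and their orders do
not change. So $\psi_+$ stays unimodular, with the same first entry, and
at the end $\widehat H_+$ is a scalar function times $v$. The same
argument applies to $\psi_-$.

It remains to replace $\psi_\pm$ by sufficiently close polynomials with
spectra in the same half-lines. This preserves (i)--(iii), and by (C) the
new columns are unimodular over $\W^\pm$.
\end{proof}

\subsection{Completion of the proof}

Take $\psi_\pm$, $u$, $\mu$ from Proposition \ref{ap}, and put
\[
G_1=G+(u\psi_+-G\psi_-)\,\psi_-^*/|\psi_-|^2 .
\]
The entries of $G_1$ are in $\W$, $\|G_1-G\|_\infty\le C\va$, and
$G_1\psi_-=u\psi_+$. The first entry of $u\psi_+-G\psi_-$ is zero, so
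\[
G_1=\begin{bmatrix}e_\lambda&0\\ *&A\end{bmatrix},\qquad
\|A-I\|_\infty\le C\va<1 .
\]
Since $\va$ is arbitrary, it suffices to show that $G_1\in\F_n$.

By the Hermite property there are $\Theta_\pm\in GL_n(\W^\pm)$ with first
columns $\psi_\pm$. Then
\begin{equation}\label{split}
\Theta_+^{-1}G_1\Theta_-=\begin{bmatrix}u&*\\0&G_2\end{bmatrix},\qquad
G_2\in GL_{n-1}(\W).
\end{equation}
We claim that $G_2$ is homotopic to a diagonal matrix function. Let
$Z_\pm$ be the lower right $(n-1)\times(n-1)$ block of $\Theta_\pm^{-1}$.
It is invertible in $\A^{(n-1)\times(n-1)}$, because $\det
Z_\pm=b_\pm/\det\Theta_\pm$. From \eqref{split} we get $G_2Z_-=Z_+A$, and
$A$ is homotopic to $I$. So it is enough to prove the claim for $Z_\pm$.

Using (D), lift the path in Proposition \ref{ap}(iii) to a path in
$GL_n(\A^\pm)$ starting at $\Theta_\pm$. Along it the block $Z_\pm$
remains invertible. At the end the first column is $(*,*,0,\ldots,0)$, so
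the matrix has the form
\[
\begin{bmatrix}\Theta'&0\\0&I_{n-2}\end{bmatrix}
\begin{bmatrix}1&*\\0&V\end{bmatrix},\qquad
\Theta'\in GL_2(\A^\pm),\quad V\in GL_{n-1}(\A^\pm).
\]
The corresponding block is $V^{-1}\diag(*,1,\ldots,1)$, and $V$ is
homotopic to $I$ by (A). This proves the claim.

The mean motion of $\det G_2$ is $\lambda-\mu<(n-1)\mu$. By the induction
hypothesis and Lemma \ref{bal}, $G_2$ is a uniform limit of
$\W$-factorable matrix functions with indices $\mu_j\le\mu$. Substitute
one of them for $G_2$ in \eqref{split}. After factoring it and $u$, a
transformation \eqref{equiv} brings the resulting matrix to the form
\[
\begin{bmatrix}e_\mu&h\\0&\diag(e_{\mu_1},\ldots,e_{\mu_{n-1}})
\end{bmatrix},\qquad h\in\W^{1\times(n-1)}.
\]
The terms of $h$ with frequencies $\le\mu$ are removed by column
operations over $\W^-$. The other terms are removed by row operations
over $\W^+$, because $\mu_j\le\mu$. So this matrix is $\W$-factorable.
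Hence $G_1\in\F_n$, and Theorem \ref{main} is proved. \qed

\section{Factorization of rectangular matrix functions}\label{secrect}

We return to arbitrary $k$ and $S$. In \cite[Section 4]{RS} it was shown
that a rectangular matrix function is factorable exactly when it can be
augmented to a factorable square one, and that a row with an invertible
entry is factorable. Lemma \ref{runge} allows us to create an invertible
block whenever topology permits.

\begin{proof}[Proof of Theorem \ref{rect}]
Passing to adjoints and renaming, we may assume that $G$ is $n\times m$
with $n>m$. Left invertibility over $\W$ means that $G$ has rank $m$
everywhere on $X$.

Suppose that $G=G^+\Delta G^-$ is a factorization, $\Delta$ being the
diagonal factor. Then $G$ has full rank, and by (A) it is homotopic to
$\Delta J_0$, where $J_0$ consists of the first $m$ columns of $I_n$. The
last entry of $\Delta$ does not affect $\Delta J_0$, so we can change it
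to make $\det\Delta=1$. By (E), $\Delta J_0$ is homotopic to $J_0$.

Conversely, let $G$ have full rank and be homotopic to a constant. The
same is then true of the transpose of $(G^*G)^{-1}G^*$. Lemma \ref{runge}
gives $\mu\in\Gamma$ and an $m\times n$ matrix $\Xi$, right invertible
over $\W^+$, with $\|e_{-\mu}\Xi G-I\|_W<1$. By (B), $e_{-\mu}\Xi G$ has
a canonical factorization $A^+A^-$. Choose $\Theta\in GL_n(\W^+)$ with
first rows $\Xi$. The remaining rows of $\Theta G$ can be written as
$e_\mu(H^++H^-)A^-$, with $H^\pm$ over $\W^\pm$. Then
\[
G=\Theta^{-1}\begin{bmatrix}A^+&0\\H^+&I\end{bmatrix}\cdot e_\mu I_n\cdot
\begin{bmatrix}A^-\\H^-A^-\end{bmatrix}
\]
is a $\W$-factorization.

For the second assertion put $r=2(n-m)+1$. The space $V$ of $n\times m$
matrices of rank $m$ is homotopy equivalent to a complex Stiefel
manifold. It is $(r-1)$-connected, and $\pi_r(V)=\Z$. Every left
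invertible $G$ is homotopic to a polynomial, which factors through a
torus of dimension at most the rank of $\Gamma$. If this rank is less
than $r$, then $G$ is homotopic to a constant, and so is factorable.

If the rank is at least $r$, take a subgroup $\Gamma_0\cong\Z^r$ of
$\Gamma$, with dual group $\T^r$. Compose a map $\T^r\to S^r$ of degree
one with a generator of $\pi_r(V)$, and approximate the result by a
polynomial $G$. By the Hurewicz theorem, $G$ induces a nonzero map on
$H^r(\,\cdot\,;\Q)$. A homotopy from $G$ to a constant on $X$ could be
replaced by a polygonal path of polynomials. It would then be defined on
the torus dual to some finitely generated $\Gamma_1\supseteq\Gamma_0$.
This is impossible, since the induced map on cohomology,
$\bigwedge^r(\Gamma_0\otimes\Q)\to\bigwedge^r(\Gamma_1\otimes\Q)$, is
injective. So $G$ is left invertible and not factorable.
\end{proof}

\section{Toeplitz operators}\label{toep}

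Let $k=1$ and $\Gamma=\R$. For $G\in\A^{n\times n}$, let $\mathsf T(G)$
be the Toeplitz operator with symbol $G$ on $H^2(\C_+)^n$. It is
unitarily equivalent to a Wiener--Hopf operator on the half-line. If
$G\in\W^{n\times n}$, then $\mathsf T(G)$ is invertible if and only if
the transpose $G^T$ has a canonical $\W$-factorization; see \cite{BKS}.

\begin{cor}
The symbols $G\in GL_n(\A)$ for which $\mathsf T(G)$ is invertible form
an open dense subset of the identity component of $GL_n(\A)$.
\end{cor}

\begin{proof}
The set in question is open. Each of its elements is therefore a limit of
symbols in $\W^{n\times n}$ whose transposes are canonically factorable,
and so lies in the identity component by (A). Denseness follows from
Theorem \ref{main} applied to $G^T$.
\end{proof}

The matrix functions satisfying (b) form a group, which contains all
invertible triangular ones. So Theorem \ref{main} also gives the next
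statement. It identifies, for $\Gamma\subseteq\R$ and the uniform norm,
the closed subgroup generated by the factorable matrix functions, which
was studied in \cite{BRS}.

\begin{cor}
For every $\Gamma\subseteq\R$, the closure in $GL_n(\A)$ of the set of
factorable matrix functions is a group. It contains every invertible
triangular matrix function.
\end{cor}

We conclude by showing that Theorem \ref{main}, unlike Theorem
\ref{rect}, depends on the order of $\Gamma$.

\begin{prop}
Let $\Gamma=\Z\times(\Z+\sqrt2\,\Z)\subset\R^2$, with the lexicographic
order. The matrix function
\[
G(x_1,x_2)=\begin{bmatrix}e^{ix_1}&0\\
\cos x_2+i\cos\sqrt2\,x_2&e^{-ix_1}\end{bmatrix}
\]
is homotopic to $I$, but no matrix function in some uniform neighborhood
of $G$ is $\A$-factorable.
\end{prop}

\begin{proof}
The first assertion follows from (E). We have $X=\T^3$. Regard a matrix
function $G'$ on $X$ as a family of functions of $\zeta=e^{ix_1}$ with
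parameters $\theta_2,\theta_3$. Let $\mathsf T'$ be the compression of
multiplication by $G'$ to the closed span in $L^2(\T)^2$ of the negative
powers of $\zeta$. An $\A$-factorization of $G'$ restricts, for each
$(\theta_2,\theta_3)$, to a Wiener--Hopf factorization on $\T$ with the
same partial indices. In that case $\dim\ker\mathsf T'$ is constant.

For $G'=G$, the operator $\mathsf T'$ maps $(\zeta^{-1},0)$ to
$(0,\tau\zeta^{-1})$, where $\tau=\cos\theta_2+i\cos\theta_3$. It maps
the orthogonal complement of $(\zeta^{-1},0)$ invertibly onto that of
$(0,\zeta^{-1})$. For $G'$ near $G$ the corresponding block is still
invertible, and its Schur complement is a continuous scalar function
uniformly close to $\tau$. This function is not identically zero. It has
a zero by Brouwer's theorem, since $\tau$ maps $[0,\pi]^2$
homeomorphically onto a square centered at $0$. Thus $\dim\ker\mathsf T'$
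is not constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R. Arens and I. M. Singer, {\em Generalized analytic
functions}, Trans. Amer. Math. Soc. {\bf 81} (1956), 379--393.

\bibitem{ABD} A. Avila, J. Bochi, and D. Damanik, {\em Cantor spectrum
for Schr\"odinger operators with potentials arising from generalized
skew-shifts}, Duke Math. J. {\bf 146} (2009), 253--280.

\bibitem{AJS} A. Avila, S. Jitomirskaya, and C. Sadel, {\em Complex
one-frequency cocycles}, J. Eur. Math. Soc. {\bf 16} (2014), 1915--1935.

\bibitem{Bo} J. Bochi, {\em Cocycles of isometries and denseness of
domination}, Q. J. Math. {\bf 66} (2015), 773--798.

\bibitem{BKS} A. B\"ottcher, Yu. I. Karlovich, and I. M. Spitkovsky, {\em
Convolution Operators and Factorization of Almost Periodic Matrix
Functions}, Birkh\"auser, Basel, 2002.

\bibitem{BRS} A. Brudnyi, L. Rodman, and I. M. Spitkovsky, {\em
Non-denseness of factorable matrix functions}, J. Funct. Anal. {\bf 261}
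(2011), 1969--1991; arXiv:1103.0336.

\bibitem{CG} K. F. Clancey and I. Gohberg, {\em Factorization of Matrix
Functions and Singular Integral Operators}, Birkh\"auser, Basel, 1981.

\bibitem{GK} I. Gohberg and M. G. Krein, {\em Systems of integral
equations on a half-line with kernels depending on the difference of
arguments}, Uspekhi Mat. Nauk {\bf 13} (1958), no. 2, 3--72.

\bibitem{MSS} R. Ma\~n\'e, P. Sad, and D. Sullivan, {\em On the dynamics
of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983),
193--217.

\bibitem{N} D. J. Newman, {\em Rational approximation to $|x|$}, Michigan
Math. J. {\bf 11} (1964), 11--14.

\bibitem{RS} L. Rodman and I. M. Spitkovsky, {\em Algebras of almost
periodic functions with Bohr--Fourier spectrum in a semigroup: Hermite
property and its applications}, J. Funct. Anal. {\bf 255} (2008),
3188--3207.

\bibitem{Se} G. Segal, {\em The topology of spaces of rational
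functions}, Acta Math. {\bf 143} (1979), 39--72.

\bibitem{V} A. Verjovsky, {\em Adelic loop groups and perfectoid
analogies: factorization and holomorphic bundles on the adelic projective
line}, arXiv:2607.10447 (2026).

\end{thebibliography}

\end{document}
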